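\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem-non}{Theorem}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the separable neighbourhood theorem for C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rahaman and Wasilewski showed that the smaller of the ranks of two unital C$^*$-algebras determines both the radius of the separable ball around the identity of their tensor product and the largest completely bounded norm of a positive contraction between them. We give a short proof of this theorem from textbook facts. Both upper bounds follow from one inequality for functionals that are positive on separable elements, and the argument needs no biduals, no Horodecki criterion and no separate treatment of matrix algebras. The same inequality also yields the formula conjectured by Musat and R\o{}rdam.
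\end{abstract}

\section{Introduction}

A basic feature of finite dimensional quantum systems is that entanglement keeps its distance from the identity. Gurvits and Barnum (\cite{GB}) found the largest separable balls around the identity of a product of matrix algebras, and Ando (\cite{Ando}) showed that in $M_n\otimes M_m$ every self-adjoint element within operator norm distance $1/\min(n,m)$ of the identity is separable. Such balls control the completely bounded (cb) norms of positive maps, as was observed by Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman (\cite[Theorem 3.7]{ADMPR}). In general C$^*$-algebras separable elements are more delicate (\cite{MR}, \cite{Miklos}), and it is natural to ask what takes the place of the matrix size.

The answer, due to Rahaman and Wasilewski (\cite{RW}), is the \emph{rank}, i.e.\ the supremum of the dimensions of the irreducible representations. We call an element of $A\otimes_{\min}B$ \emph{separable} if it is a norm limit of finite sums $\sum_i a_i\otimes b_i$ with $a_i\geqslant0$ and $b_i\geqslant 0$.

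\begin{theorem-non}[\cite{RW}]
Let $A$ and $B$ be unital C$^*$-algebras and put
\begin{align*}
\gamma(A,B)&:=\sup\{t\geqslant 0:\ 1\otimes 1-x \text{ is separable whenever } x=x^*\in A\otimes_{\min}B,\ \|x\|\leqslant t\},\\
\eta(A,B)&:=\sup\{\|\Phi\|_{cb}:\ \Phi:A\to B \text{ is a positive contraction}\}.
\end{align*}
Then
\[
\frac1{\gamma(A,B)}=\eta(A,B)=\min(\rank A,\rank B).
\]
When both ranks are infinite this is to be read as $\gamma(A,B)=0$ and $\eta(A,B)=\infty$.
\end{theorem-non}

The proof in \cite{RW}, the only one we know of, starts from Ando's theorem and transports it to C$^*$-algebras through their biduals. Following Miller and Olkiewicz (\cite{MO}), it extends the Horodecki criterion (\cite{HHH}) to injective von Neumann algebras, which calls for hyperfiniteness, the type decomposition and the continuous core. It also relies on local reflexivity and on results of Smith (\cite{Smith}) and Huruya and Tomiyama (\cite{HT}).

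In this paper we prove the theorem without these tools. Our point is that a functional which is positive on separable elements need not be approximated by maps from $B$ into $A$. The Radon--Nikodym theorem describes it exactly, by a unital positive map from $B$ into the \emph{commutant} of a representation of $A$. Its norm is then bounded by the remark that a $d\times d$ matrix of contractions has norm at most $d$ (see Proposition \ref{prop:key}). This bounds both $1/\gamma$ and $\eta$ from above. The flip operator shows that the bounds are sharp.

The individual devices have earlier sources. For matrix algebras, the description of such functionals by a state and a unital positive map is due to Barnum, Beigi, Boixo, Elliott and Wehner (\cite{BBBEW}). Musat and R\o{}rdam (\cite[Section 3]{MR}) used it to compute their norms in the matrix case, and \cite[Section 6]{RW} applies it to the matrix summands of a bidual. Radon--Nikodym maps into a commutant are classical for \emph{states} on tensor products (\cite{EL}). Our compression step in Proposition \ref{prop:upper} is the one behind Smith's lemma (\cite[Theorem 2.10]{Smith}), and our lower bounds use the same examples as \cite{MR} and \cite{RW}. What we contribute is the direct proof of Proposition \ref{prop:key} for arbitrary algebras and the derivation of the theorem from it.

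The conjecture of Musat and R\o{}rdam that was settled in \cite{RW} follows with no further work, as we explain in the last section.

\section{Preliminaries}

All C$^*$-algebras are nonzero and unital, and all representations are unital. We write $A\odot B$ for the algebraic tensor product and $A\otimes B$ for the minimal one. Unlabelled norms on tensor products are minimal norms, and ``ucp'' stands for unital completely positive.

We will freely use that the direct sum of the irreducible representations of a C$^*$-algebra is faithful, that a unital positive map is contractive (\cite[Corollary 2.9]{Paulsen}), and that a tensor product of ucp maps is contractive for the minimal and for the maximal norms (\cite[Theorem 3.5.3]{BO}). We also need three classical facts.

\begin{fact}[Radon--Nikodym theorem, {\cite[Theorem 5.1.2]{Murphy}}]\label{fact:RN}
Let $\omega$ be a positive functional on $A$ with GNS triple $(\pi,H,\xi)$. If $0\leqslant\omega'\leqslant\lambda\omega$ for some $\lambda\geqslant0$, then there is a positive $c\in\pi(A)'$ such that $\omega'(a)=\langle\pi(a)c\,\xi,\xi\rangle$ for all $a\in A$.
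\end{fact}

Since $\xi$ is cyclic, any $c\in\pi(A)'$ is determined by the functional $a\mapsto\langle\pi(a)c\,\xi,\xi\rangle$.

\begin{fact}[Kadison's transitivity theorem, {\cite[Theorem 5.2.2]{Murphy}}]\label{fact:Kadison}
Let $\pi$ be an irreducible representation of a C$^*$-algebra $D$, and let $(\zeta_j)_{j=1}^n$ and $(\zeta_j')_{j=1}^n$ be orthonormal families in its Hilbert space. Then there is a unitary $u=e^{ih}$, with $h=h^*\in D$, such that $\pi(u)\zeta_j=\zeta_j'$ for all $j$.
\end{fact}

\begin{fact}[{\cite{Takesaki}, see also \cite[Sections 2.7 and 3.8]{BO}}]\label{fact:nuclear}
A C$^*$-algebra $A$ of finite rank is nuclear. In particular, for every representation $\pi$ of $A$ and all $a_i\in A$, $c_i\in\pi(A)'$,
\[
\Big\|\sum_i\pi(a_i)c_i\Big\|\leqslant\Big\|\sum_i a_i\otimes c_i\Big\|=\sup_{\tau}\Big\|\sum_i\tau(a_i)\otimes c_i\Big\|,
\]
where $\tau$ runs over the irreducible representations of $A$.
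\end{fact}

Only the displayed inequality will be used. It is elementary, and we include a direct proof in Remark \ref{rem:nuclear}.

\section{Functionals positive on separable elements}

This section contains the estimate on which everything else rests.

\begin{definition}
A linear functional $f$ on $A\odot B$ is \emph{block positive} if $f(a\otimes b)\geqslant0$ for all $a\geqslant 0$ and $b\geqslant0$.
\end{definition}

\begin{prop}\label{prop:key}
Suppose that $r:=\min(\rank A,\rank B)$ is finite. Then every block positive functional $f$ satisfies
\[
|f(x)|\leqslant r\,f(1\otimes1)\,\|x\|\qquad (x\in A\odot B).
\]
\end{prop}

\begin{proof}
By symmetry we may assume that $\rank A=r$. Put $\omega:=f(\,\cdot\otimes1)$. For $b\geqslant0$ we have $0\leqslant f(\,\cdot\otimes b)\leqslant\|b\|\,\omega$. In particular $f=0$ if $\omega=0$, so we may rescale and assume that $\omega$ is a state. Let $(\pi,H,\xi)$ be its GNS triple. By Fact \ref{fact:RN} and linearity, for every $b\in B$ there is a unique $\Psi(b)\in\pi(A)'$ with
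\[
f(a\otimes b)=\langle\pi(a)\Psi(b)\xi,\xi\rangle\qquad(a\in A),
\]
and $\Psi(b)\geqslant0$ if $b\geqslant 0$. By uniqueness $\Psi$ is linear and unital, so it is a contraction. For $x=\sum_i a_i\otimes b_i$, Fact \ref{fact:nuclear} gives
\[
|f(x)|\leqslant\Big\|\sum_i\pi(a_i)\Psi(b_i)\Big\|\leqslant\sup_\tau\|(\tau\otimes\Psi)(x)\|.
\]
An irreducible representation $\tau$ of $A$ has dimension $d\leqslant r$, so $(\tau\otimes\Id)(x)$ is a $d\times d$ matrix over $B$ with entries of norm at most $\|x\|$. Applying $\Psi$ to each entry, we see that the entries of $(\tau\otimes\Psi)(x)$ also have norm at most $\|x\|$. By the Cauchy--Schwarz inequality such a matrix has norm at most $d\|x\|\leqslant r\|x\|$.
\end{proof}

\begin{remark}\label{rem:nuclear}
For readers who prefer not to invoke nuclearity, here is the standard argument for the inequality in Fact \ref{fact:nuclear}. Let $C=\pi(A)'$. Choose an irreducible representation $\theta$ of $C^*(\pi(A),C)$, on a space $K$, that preserves the norm of $\sum_i\pi(a_i)c_i$. It suffices to show that $D:=\theta\pi(A)$ is a matrix algebra $M_m$. Indeed, $\theta\pi$ then defines an irreducible representation $\tau:A\to M_m$, and multiplication is a $*$-homomorphism $M_m\otimes C\to B(K)$, hence a contraction, which sends $\sum_i\tau(a_i)\otimes c_i$ to $\theta(\sum_i\pi(a_i)c_i)$.

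For $0\neq y\in D$ the closed span of $DyK$ is invariant under $D$ and $\theta(C)$, so it equals $K$. Thus $zDy\neq0$ for all nonzero $y,z\in D$. If $h_1,\dots,h_m\in D$ are nonzero, positive and pairwise orthogonal, then some product $h_1y_1h_2\cdots y_{m-1}h_m$ is therefore nonzero. An irreducible representation that does not kill it has dimension at least $m$, so $m\leqslant\rank A$. By functional calculus, every self-adjoint element of $D$ has finite spectrum. Hence a family of nonzero orthogonal projections $p_1,\dots,p_m\in D$ of the largest possible size satisfies $\sum_i p_i=1$ and $p_iDp_i=\C p_i$. Choosing $v_i\in p_iDp_1$ of norm one, we obtain matrix units $v_iv_j^*$ that span $D$.
\end{remark}

\section{The C$^*$-algebra case}

We now compute $\gamma(A,B)$ and $\eta(A,B)$, beginning with the two consequences of Proposition \ref{prop:key}.

\begin{prop}\label{prop:upper}
If $r:=\min(\rank A,\rank B)$ is finite, then $\gamma(A,B)\geqslant1/r$ and $\eta(A,B)\leqslant r$.
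\end{prop}

\begin{proof}
Let $x=x^*\in A\otimes B$ with $\|x\|\leqslant1/r$. The separable elements form a closed convex cone. If $1\otimes1-x$ were outside it, the Hahn--Banach theorem would give a bounded hermitian functional $f$, nonnegative on the cone, with $f(x)>f(1\otimes1)$. But Proposition \ref{prop:key} and continuity give $f(x)\leqslant f(1\otimes1)$. Hence $\gamma(A,B)\geqslant 1/r$.

Now let $\Phi:A\to B$ be a positive contraction and let $x\in M_k\otimes A$ with $\|x\|\leqslant1$. We have to show that $\|(\Id\otimes\Phi)(x)\|\leqslant r$. Passing to $\left[\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right]$, we may assume that $x=x^*$. Then $(\Id\otimes\Phi)(x)$ is self-adjoint, so its norm is the supremum of the numbers $|f(x)|$, where
\[
f(z):=\langle(\Id\otimes\tau\Phi)(z)\zeta,\zeta\rangle\qquad(z\in M_k\otimes A),
\]
$\tau:B\to B(K)$ is an irreducible representation and $\zeta\in\C^k\otimes K$ is a unit vector. Each such $f$ is block positive, with $f(1\otimes 1)\leqslant1$. By the Schmidt decomposition, $(p\otimes1)\zeta=\zeta$ for a projection $p\in M_k$ of rank $d\leqslant\dim K\leqslant\rank B$. Applying Proposition \ref{prop:key} to the restriction of $f$ to $pM_kp\otimes A\cong M_d\otimes A$, we get
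\[
|f(x)|=\big|f\big((p\otimes1)x(p\otimes1)\big)\big|\leqslant\min(d,\rank A)\leqslant r.\qedhere
\]
\end{proof}

To see that these bounds are sharp we have to place matrices inside $A$ and $B$. Maps of the following kind appear in \cite[Lemma 2.7]{Smith}, in approximate form, and in \cite[Section 3]{MR}. One application of transitivity produces them.

\begin{lemma}\label{lem:retract}
If $n\in\mathbb N$ and $n\leqslant\rank A$, then there are ucp maps $\rho_A:M_n\to A$ and $\sigma_A:A\to M_n$ with $\sigma_A\circ\rho_A=\Id$.
\end{lemma}

\begin{proof}
Take an irreducible representation $\pi:A\to B(H)$ and orthonormal vectors $\xi_1,\dots,\xi_n\in H$. The representation $\Id\otimes\pi$ of $M_n\otimes A$ is irreducible, so by Fact \ref{fact:Kadison} there is a unitary $u\in M_n\otimes A$ with $(\Id\otimes\pi)(u)(e_1\otimes\xi_j)=e_j\otimes\xi_1$ for all $j$. Define
\[
\rho_A(m):=\big(u^*(m\otimes1)u\big)_{11},\qquad \sigma_A(a):=\big[\langle\pi(a)\xi_j,\xi_i\rangle\big]_{i,j=1}^n.
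\]
Both maps are compressions of unital $*$-homomorphisms, hence ucp, and
\[
\sigma_A(\rho_A(m))_{ij}=\langle(m\otimes1)(e_j\otimes\xi_1),e_i\otimes\xi_1\rangle=m_{ij}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
If $n\in\mathbb N$ and $n\leqslant\min(\rank A,\rank B)$, then $\gamma(A,B)\leqslant1/n$ and $\eta(A,B)\geqslant n$.
\end{prop}

\begin{proof}
Take $\rho_A,\sigma_A,\rho_B,\sigma_B$ from Lemma \ref{lem:retract}. Let $F=\sum_{i,j}e_{ij}\otimes e_{ji}\in M_n\otimes M_n$ be the flip, a self-adjoint unitary, and put
\begin{equation}\label{eq:flip}
x:=(\rho_A\otimes\rho_B)(F),\qquad f(z):=\tfrac1n\Tr\big(F\,(\sigma_A\otimes\sigma_B)(z)\big)\quad(z\in A\otimes B).
\end{equation}
Then $x$ is a self-adjoint contraction. The functional $f$ is bounded and $f(a\otimes b)=\frac1n\Tr(\sigma_A(a)\sigma_B(b))$, so it is nonnegative on separable elements. Since $f(1\otimes1)=1$ and $f(x)=\frac1n\Tr(F^2)=n$, the element $1\otimes1-tx$ is not separable for any $t>1/n$. Thus $\gamma(A,B)\leqslant1/n$.

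Let $T$ be the transpose on $M_n$. The map $\Phi:=\rho_B\circ T\circ\sigma_A$ is unital and positive, hence contractive, and $\sigma_B\circ\Phi\circ\rho_A=T$. Therefore
\[
\eta(A,B)\geqslant\|\Phi\|_{cb}\geqslant\|T\|_{cb}\geqslant\|(\Id\otimes T)(F)\|=\Big\|\sum_{i,j}e_{ij}\otimes e_{ij}\Big\|=n.\qedhere
\]
\end{proof}

We have arrived at the theorem stated in the introduction.

\begin{theorem}\label{thm:main}
For all unital C$^*$-algebras $A$ and $B$ we have $1/\gamma(A,B)=\eta(A,B)=\min(\rank A,\rank B)$.
\end{theorem}

\begin{proof}
If the minimum $r$ is finite, combine Proposition \ref{prop:upper} with Proposition \ref{prop:lower} for $n=r$. If it is infinite, Proposition \ref{prop:lower} applies to every $n$ and gives $\gamma(A,B)=0$ and $\eta(A,B)=\infty$.
\end{proof}

\section{The question of Musat and R\o{}rdam}

Let $\kappa(A,B)$ be the supremum of the norms of the block positive functionals $f$ with $f(1\otimes1)=1$, computed with respect to the maximal C$^*$-norm on $A\odot B$. Musat and R\o{}rdam (\cite{MR}) bounded it from below by the smaller rank. Their conjecture that equality holds was proved in \cite[Section 6]{RW} by an additional argument. In our approach it has already been established along the way.

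\begin{prop}
For all unital C$^*$-algebras $A$ and $B$ we have $\kappa(A,B)=\min(\rank A,\rank B)$.
\end{prop}

\begin{proof}
The maximal norm dominates the minimal one, so Proposition \ref{prop:key} gives the upper bound. For any finite $n\leqslant\min(\rank A,\rank B)$, the element $x\in A\odot B$ in \eqref{eq:flip} has $\|x\|_{\max}\leqslant\|F\|=1$, because $\rho_A$ and $\rho_B$ are ucp. The functional $f$ in \eqref{eq:flip} is block positive with $f(1\otimes1)=1$ and $f(x)=n$, so $\kappa(A,B)\geqslant n$.
\end{proof}

\end{document}
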